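\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Endomorphisms and integrability of almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a non-invertible pseudoholomorphic self-map forces an almost complex structure to be integrable. We show that a closed almost K\"ahler manifold of any dimension is K\"ahler if it has an endomorphism of dominant topological degree, for instance a polarized one. In real dimension four, integrability holds with no symplectic assumption. In every higher dimension it fails for tamed almost complex structures, even when the endomorphism is polarized. These results are explained by a sharp theorem for arbitrary almost complex structures: dominant topological degree makes the Nijenhuis tensor nilpotent at every point.

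For tamed $4$-manifolds, we also prove that an endomorphism of degree at least two forces integrability unless it fixes a non-zero class in the second real cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A compact K\"ahler manifold with a non-invertible holomorphic self-map $f$ is a very special object. The basic case is that of a polarized endomorphism, where $f^*[\omega]=q[\omega]$ for a K\"ahler class $[\omega]$ and some $q>1$. It appears in Serre's K\"ahler analogue of the Weil conjectures \cite{Se}. Polarized maps belong to the class of maps whose topological degree dominates the other dynamical degrees. This class has a rich ergodic theory \cite{Gr, BD, Gu}, part of which extends to non-K\"ahler complex manifolds \cite{Vu}. There is also a structure theory for the varieties carrying such endomorphisms \cite{NZ, Me, MZ}.

The definitions make sense without integrability. By an {\it endomorphism} of a closed almost complex manifold $(X,J)$ we mean a smooth map $f:X\to X$ of positive degree with $df\circ J=J\circ df$. A symplectic form $\omega$ {\it tames} $J$ if $\omega(u,Ju)>0$ for $u\neq0$, and is {\it compatible} with $J$ if it is moreover $J$-invariant. We call $J$ {\it tamed}, respectively {\it almost K\"ahler}, if such a form exists.

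\begin{que}\label{Q}
Are there non-integrable almost complex structures with a polarized endomorphism, or more generally with an endomorphism of dominant topological degree? Can they be tamed, or almost K\"ahler?
\end{que}

This is not a named conjecture, and we know of no earlier treatment of it. We answer it in every dimension for each of the three classes of almost complex structures. Let $\dim_{\R}X=2n$ and let $\omega$ be any positive $(1,1)$-form, not necessarily closed.

\begin{defn}\label{dom}
An endomorphism $f$ of degree $d$ has dominant topological degree if
$$\liminf_{k\to\infty}\frac{a_k}{d^k}=0,\qquad\text{where}\quad a_k=\int_X (f^k)^*\omega^{n-1}\wedge\omega .$$
\end{defn}

Any two positive $(1,1)$-forms on $X$ are comparable, so the condition does not depend on $\omega$. It follows from the usual requirement $d>\limsup a_k^{1/k}$. Our main result is the following.

\begin{thm}\label{main}
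Let $(X,J)$ be a closed almost complex manifold having an endomorphism of dominant topological degree. Then $J$ is integrable in each of the following cases:
\begin{enumerate}
\item $J$ is almost K\"ahler;
\item $\dim_{\R}X=4$.
\end{enumerate}
\end{thm}

For almost K\"ahler manifolds the hypothesis can be checked in cohomology.

\begin{cor}\label{coh}
Let $f$ be an endomorphism of a closed almost K\"ahler manifold $(X,J,\omega)$. Then $(X,J,\omega)$ is K\"ahler if one of the following holds:
\begin{enumerate}
\item $f^*[\omega]-[\omega]$ is the class of a $J$-compatible symplectic form, for example $f^*[\omega]=q[\omega]$ with $q>1$;
\item all eigenvalues of $f^*$ on $H^2(X;\C)$ have modulus greater than $1$;
\item $b_2(X)=1$ and $\deg f\ge2$.
\end{enumerate}
In particular, an almost K\"ahler structure $J$ on $\C P^n$ with an endomorphism of degree at least two is isomorphic to the standard complex structure.
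\end{cor}

Theorem \ref{main} comes from a statement about all almost complex structures. The Nijenhuis tensor $N$ makes each tangent space into an algebra. Put $V_1=T_xX$ and let $V_{j+1}$ be the span of $N(V_1,V_j)$. We say that $N$ is {\it nilpotent} at $x$ if $V_j=0$ for some $j$.

\begin{thm}\label{nil}
If a closed almost complex $2n$-manifold, $n\ge2$, has an endomorphism of dominant topological degree, then $N$ is nilpotent at every point. More precisely, $V_n=0$.
\end{thm}

Both theorems are sharp. The next result is a combination of Propositions \ref{exnil} and \ref{extame}.

\begin{thm}\label{ex}
Let $n\ge3$.
\begin{enumerate}
\item There is a closed almost complex $2n$-manifold with an endomorphism of dominant topological degree such that $V_{n-1}\ne0$ at every point.
\item There is a closed symplectic $2n$-manifold $(X,\Omega)$ with a non-integrable $\Omega$-tamed $J$ and an endomorphism $f$ of dominant topological degree such that $f^*[\Omega]=4[\Omega]$.
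\end{enumerate}
\end{thm}

In dimension $4$ we can also treat endomorphisms whose degree is not dominant.

\begin{thm}\label{four}
Let $f$ be an endomorphism of degree at least two of a closed tamed almost complex $4$-manifold $(X,J)$. If $1$ is not an eigenvalue of $f^*$ on $H^2(X;\R)$, then $J$ is integrable.
\end{thm}

Neither the assumption on the degree nor the one on the eigenvalue can be dropped, see Section \ref{exfour}.

Let us describe the ideas taken from earlier work. The use of a mass estimate to find contracting inverse branches is standard in complex dynamics, see \cite{BD, Gu}. We need only its infinitesimal form, which does not involve integrability. The closest earlier results on almost complex structures concern strictly pseudoconvex domains with non-compact automorphism group. There, anisotropic rescaling leads to an integrable model in dimension $4$, and to non-integrable models in higher dimensions \cite{GS, Lee}. In our situation there is no control of the anisotropy of the inverse branches, so rescaling does not bound the norm of $N$. We estimate instead the traces of products of the operators $N(u,\cdot)$, which are unchanged by conjugation. The cyclic identity \eqref{cyc} below is classical, and the $(1,1)$-form used in Section \ref{dimfour} is the $4$-dimensional version of the one studied by Bryant \cite{Br}.

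Section \ref{alg} contains the linear algebra. Theorems \ref{main} and \ref{nil} and Corollary \ref{coh} are proved in Section \ref{dyn}, and Theorem \ref{four} in Section \ref{dimfour}. The examples are in Section \ref{exs}. The last section lists two problems that we do not solve.

All manifolds are connected, and all almost complex structures are smooth.

\section{Nijenhuis tensors}\label{alg}
We use the convention
$$N(u,v)=[Ju,Jv]-[u,v]-J[Ju,v]-J[u,Jv].$$
This tensor is skew-symmetric and satisfies $N(Ju,v)=N(u,Jv)=-JN(u,v)$. It is preserved by pseudoholomorphic local diffeomorphisms. By the Newlander--Nirenberg theorem, $J$ is integrable if and only if $N\equiv0$. We write $\ad_u=N(u,\cdot)$. All traces are taken over $\R$.

\subsection{Nilpotency}
The spaces $V_1\supset V_2\supset\cdots$ defined in the introduction are complex subspaces of $T_xX$.

\begin{lem}\label{trace}
Let $n\ge2$ and $x\in X$. Suppose that
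\begin{equation}\label{tr0}
\tr(\ad_{u_1}\cdots\ad_{u_r})=0\qquad\text{for all } r\ge1 \text{ and } u_1,\dots,u_r\in T_xX.
\end{equation}
Then $V_n=0$ at $x$.
\end{lem}
\begin{proof}
The real span $\mathcal A$ of the products in \eqref{tr0} is an associative algebra. Each $T\in\mathcal A$ satisfies $\tr T^j=0$ for all $j\geq 1$, hence is nilpotent. By Engel's theorem, all elements of $\mathcal A$ are strictly upper triangular in a common real basis. Since $V_{j+1}$ is spanned by the images of the products of $j$ operators $\ad_u$, we get $V_j=0$ for large $j$.

If $V_{j+1}=V_j$, the sequence is constant from that point on, and so $V_j=0$. Thus the complex dimension drops at each step until it reaches $0$. It remains to see that $V_2$ does not have complex codimension one. Suppose that $V_1=\C e\oplus V_2$. Since $N$ vanishes on $\C e\times\C e$, we have $V_2=V_3$. Then $V_2=0$ and $n=1$, a contradiction. Hence $\dim_{\C}V_j\le n-j$ for $2\le j\le n$.
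\end{proof}

\subsection{Compatible symplectic forms}

\begin{lem}\label{ak}
Suppose that $J$ is compatible with a symplectic form $\omega$ defined near $x$. If $N$ is nilpotent at $x$, then $N_x=0$.
\end{lem}
\begin{proof}
Let $g=\omega(\cdot,J\cdot)$. We first recall the identity
\begin{equation}\label{cyc}
g(N(u_1,u_2),u_3)+g(N(u_2,u_3),u_1)+g(N(u_3,u_1),u_2)=0.
\end{equation}
Extend the $u_j$ to local vector fields and put $Z_j=u_j-iJu_j$. The form $\omega$ has type $(1,1)$, so $\omega(Z_j,Z_l)=0$ and
$$0=d\omega(Z_1,Z_2,Z_3)=-\sum_{\rm cyclic}\omega\big([Z_1,Z_2]^{0,1},Z_3\big).$$
With $\nu=N(u_1,u_2)$, direct expansion gives
$$[Z_1,Z_2]^{0,1}=-\tfrac12(\nu+iJ\nu),\qquad \omega(\nu+iJ\nu,Z_3)=2\omega(\nu,u_3)-2i\,g(\nu,u_3).$$
Taking imaginary parts yields \eqref{cyc}.

Now assume $N_x\ne0$, and let $V_j$ be the last non-zero term of the sequence. Then $j\ge2$. Choose $0\ne w\in V_j$. We have $N(\cdot,w)=0$, so \eqref{cyc} with $u_3=w$ says that $w$ is orthogonal to $V_2$. But $w\in V_2$, a contradiction.
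\end{proof}

\section{Endomorphisms of dominant topological degree}\label{dyn}
In this section $f$ is an endomorphism of degree $d$, and norms are taken with respect to the metric $\omega(\cdot,J\cdot)$.

\subsection{Inverse branches}
The regular values of $f^k$ form an open set, which has full measure by Sard's theorem. A complex linear isomorphism preserves orientation, so each regular value $x$ has exactly $d^k$ preimages. The function
$$\epsilon_k(x)=\min_{f^k(y)=x}\big\|(df^k_y)^{-1}\big\|$$
is continuous on the set of regular values.

\begin{lem}\label{branch}
If $f$ has dominant topological degree, then $\liminf_{k}\epsilon_k(x)=0$ for almost every $x\in X$.
\end{lem}
\begin{proof}
Put $F=f^k$, and let $y$ be a regular point of $F$. In suitable unitary bases of $T_yX$ and $T_{F(y)}X$, the map $dF_y$ is diagonal with entries $s_1,\dots,s_n>0$. At $y$ we can thus write $\omega=\sum\omega_j$ and $F^*\omega=\sum s_j^2\omega_j$, where $\omega_j$ is the area form of the $j$-th coordinate line. It follows that
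\begin{equation}\label{sv}
n\,F^*\omega^{n-1}\wedge\omega=\Big(\sum_{j=1}^n s_j^{-2}\Big)F^*\omega^n\ \ge\ \|dF_y^{-1}\|^2\,F^*\omega^n .
\end{equation}
The left hand side is also non-negative at the critical points. We integrate over the preimage of the set of regular values and change variables:
$$n\,a_k\ \ge\ \int_{x\in X}\ \sum_{F(y)=x}\|dF_y^{-1}\|^2\ \omega^n\ \ge\ d^k\int_X\epsilon_k^2\,\omega^n .$$
Hence $\liminf_k\int_X\epsilon_k^2\,\omega^n=0$, and Fatou's lemma gives the claim.
\end{proof}

\subsection{Integrability}

\begin{proof}[Proof of Theorem \ref{nil}]
By compactness there is a constant $C$ with $|N(u,v)|\le C|u||v|$ everywhere on $X$. Let $x$ be a regular value of $f^k$. Choose a preimage $y$ which realizes $\epsilon_k(x)$, and put $A=df^k_y$. Near $y$ the map $f^k$ is a pseudoholomorphic diffeomorphism, so
$$N_x(u,v)=A\,N_y(A^{-1}u,A^{-1}v),\qquad\text{that is,}\qquad \ad_u=A\circ\ad_{A^{-1}u}\circ A^{-1}.$$
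We have no useful bound on $\|A\|$, but $A$ cancels in a trace. For $u_1,\dots,u_r\in T_xX$,
\begin{align*}
|\tr(\ad_{u_1}\cdots\ad_{u_r})|&=|\tr(\ad_{A^{-1}u_1}\cdots\ad_{A^{-1}u_r})|\\
&\le 2n\,\big(C\epsilon_k(x)\big)^r\,|u_1|\cdots|u_r| .
\end{align*}
The left hand side does not depend on $k$. By Lemma \ref{branch}, \eqref{tr0} holds at almost every $x$. For each $r$ the expression in \eqref{tr0} is a continuous tensor on $X$, so \eqref{tr0} holds at every point. Lemma \ref{trace} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n=1$, then $N=0$ automatically. If $n=2$, Theorem \ref{nil} gives $V_2=0$, which means $N=0$. If $J$ is almost K\"ahler and $n\ge 3$, we combine Theorem \ref{nil} with Lemma \ref{ak}.
\end{proof}

\begin{remk}
In case (1), the proof only needs a compatible symplectic form near each point. No relation between these forms and $f$ is used.
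\end{remk}

\subsection{Cohomological criteria}

\begin{proof}[Proof of Corollary \ref{coh}]
We compute $a_k$ with the symplectic form $\omega$ and check Definition \ref{dom}.

(1) Write $f^*[\omega]=[\omega]+[\omega']$ with $\omega'$ compatible. Choose $\delta>0$ with $\omega'\ge\delta\omega$. Since $(f^{k+1})^*\omega$ is a closed semipositive $(1,1)$-form,
$$d\,a_k=\int_X(f^{k+1})^*\omega^{n-1}\wedge f^*\omega=\int_X(f^{k+1})^*\omega^{n-1}\wedge(\omega+\omega')\ge(1+\delta)\,a_{k+1}.$$
Thus $a_k/d^k\to0$.

(2) The map $f^*$ is invertible on $H^2(X;\R)$, and $c_k=(f^*)^{-k}[\omega]$ tends to $0$. We have
$$a_k=\big\langle (f^k)^*([\omega]^{n-1}\cup c_k),[X]\big\rangle=d^k\big\langle[\omega]^{n-1}\cup c_k,[X]\big\rangle,$$
so again $a_k/d^k\to0$.

(3) Here $f^*[\omega]=q[\omega]$ with $q^n=d\ge2$. Since $\int_Xf^*\omega\wedge\omega^{n-1}\ge0$, we get $q>1$, and (1) applies.

The last assertion follows from (3), because a K\"ahler manifold diffeomorphic to $\C P^n$ is biholomorphic to it \cite{HK, Yau}.
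\end{proof}

\section{Non-invertible endomorphisms in dimension four}\label{dimfour}
Let $\dim_{\R}X=4$. We consider the real $(1,1)$-form
$$\eta(u,v)=\tr(\ad_{Ju}\ad_v).$$
It is smooth and is preserved by pseudoholomorphic local diffeomorphisms. It vanishes outside the open set $U=\{N\ne0\}$.

At a point of $U$ the image of $N$ is a complex line, so there is a complex basis $e_1,e_2$ with $N(e_1,e_2)=e_2$. Let $\theta,\varphi$ be the dual $(1,0)$-forms. The complex linear map $\ad_u^2$ takes values in $\C e_2$ and multiplies $e_2$ by $|\theta(u)|^2$. Hence $\tr(\ad_u^2)=2|\theta(u)|^2$, which means that
$$\eta=i\,\theta\wedge\bar\theta .$$
In particular $\eta$ is semipositive, and it is non-zero exactly on $U$. The form $\theta$ can be chosen smoothly near each point of $U$. It is determined by $\eta$ up to a factor of modulus one.

\begin{lem}\label{novol}
Let $f$ be an endomorphism of degree $d\ge2$. Let $\mu$ be a bounded measurable non-negative $4$-form such that $f^*\mu=\mu$ at every regular point of $f$. Then $\mu=0$ almost everywhere.
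\end{lem}
\begin{proof}
At critical points $f^*\mu=0\le\mu$. Hence $d\int_X\mu=\int_Xf^*\mu\le\int_X\mu<\infty$.
\end{proof}

\begin{prop}\label{closed}
If a closed almost complex $4$-manifold has an endomorphism $f$ of degree at least two, then $d\eta=0$ and $f^*\eta=\eta$.
\end{prop}
\begin{proof}
Write $d\eta=\beta+\bar\beta$ with $\beta$ of type $(2,1)$. Locally on $U$,
$$\beta=\theta\wedge\varphi\wedge(p\,\bar\theta+q\,\bar\varphi)$$
for smooth functions $p$ and $q$. We show that $q=0$ and then that $p=0$, each time by producing an invariant $4$-form.

The complex $4$-form $\beta\wedge\bar\theta$ is well defined on $U$ up to a factor of modulus one. Its modulus is a non-negative $4$-form $\mu_1$, which is continuous on $U$. We extend it by zero to $X$. It is bounded, because $|\theta|^2$ is a constant multiple of $|\eta|$. It is built from $J$ alone, so $f^*\mu_1=\mu_1$ at every regular point of $f$. By Lemma \ref{novol}, $\mu_1=0$. That is, $q=0$.

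Now $\beta=\gamma\wedge\bar\theta$ with $\gamma=p\,\theta\wedge\varphi$, and this equation determines the $(2,0)$-form $\gamma$ once $\theta$ is chosen. Hence $\mu_2=\gamma\wedge\bar\gamma$ is a well defined continuous non-negative $4$-form on $U$, again built from $J$ alone. We extend it by zero. Its norm on $U$ is a constant multiple of $|\beta|^2/|\eta|$, and we have to check that this ratio is bounded.

A smooth function $h\ge0$ satisfies $|dh|^2\le Ch$ on each compact subset of its domain. This is Glaeser's inequality \cite{Gl}, a consequence of Taylor's formula. Apply it to $h=\eta(v,Jv)$, where $v$ runs through the members of a smooth local frame of $TX$ and their pairwise sums. By polarization, the coefficients of the symmetric tensor $\eta(\cdot,J\cdot)$ in this frame are constant linear combinations of these functions. Covering $X$ by finitely many such neighborhoods, we obtain $|d\eta|^2\le C'|\eta|$. So $\mu_2$ is bounded, and Lemma \ref{novol} gives $\gamma=0$.

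Thus $d\eta=0$ on $U$. It also vanishes on the interior of $X\setminus U$, and the union of these two sets is dense. Hence $d\eta=0$ on $X$.

Finally, $f^*\eta=\eta$ at the regular points of $f$. By a theorem of Zhang \cite{Zh}, the critical set of a somewhere immersed pseudoholomorphic map between closed connected almost complex $4$-manifolds is a finite union of closed pseudoholomorphic curves. So the regular points are dense, and $f^*\eta=\eta$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Suppose that $J$ is not integrable, so that $U\ne\emptyset$. Let $\Omega$ be a taming symplectic form. Its $(1,1)$-part is positive, hence
$$\int_X\eta\wedge\Omega=\int_X\eta\wedge\Omega^{1,1}>0.$$
By Proposition \ref{closed}, $\eta$ defines a non-zero class in $H^2(X;\R)$ which is fixed by $f^*$. This contradicts the assumption.
\end{proof}

\section{Non-integrable examples}\label{exs}
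We describe almost complex structures by their $(1,0)$-forms. For such a form $\theta$, the $(0,2)$-part of $d\theta$ is a universal non-zero multiple of $\theta\circ N$.

\subsection{Nilmanifolds}

\begin{prop}\label{exnil}
For every $n\ge3$ there is an almost complex nilmanifold of dimension $2n$ which has an endomorphism of dominant topological degree and satisfies $V_{n-1}\ne0$ everywhere.
\end{prop}
\begin{proof}
Let $S$ be the real linear nilpotent endomorphism of $\C^{n-1}$ given by
$$S(z_2,\dots,z_n)=(0,\bar z_2,\dots,\bar z_{n-1}).$$
Let $G=\R\times\R\times\C^{n-1}$, with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+e^{xS}z').$$
The subgroup $\Gamma=n!\Z\times\Z\times\Z[i]^{n-1}$ is a cocompact lattice. Define $J$ on $X=\Gamma\backslash G$ by declaring the left invariant forms
$$\theta_1=dx+i\,dy,\qquad(\theta_2,\dots,\theta_n)=e^{-xS}dz$$
to be of type $(1,0)$. We have $d\theta_1=d\theta_2=0$ and $d\theta_{j+1}=-dx\wedge\bar\theta_j$ for $2\le j\le n-1$. So the $(0,2)$-part of $d\theta_{j+1}$ is $-\frac12\bar\theta_1\wedge\bar\theta_j$. In the dual frame, $N(e_1,e_j)$ is a non-zero multiple of $e_{j+1}$ for these $j$. Hence $e_n\in V_{n-1}$.

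The map
$$(x,y,z_2,z_3,\dots,z_n)\mapsto(2x,2y,2z_2,4z_3,\dots,2^{n-1}z_n)$$
is an automorphism of $G$ which sends $\Gamma$ into itself. The induced map $f$ of $X$ satisfies $f^*\theta_1=2\theta_1$ and $f^*\theta_j=2^{j-1}\theta_j$ for $j\geq 2$. It is therefore an endomorphism without critical points. For $\omega=i\sum\theta_j\wedge\bar\theta_j$, all singular values of $df^k$ are at least $2^k$. The equality in \eqref{sv} gives $a_k\le4^{-k}d^k\int_X\omega^n$.
\end{proof}

\subsection{Tamed manifolds with polarized endomorphisms}

\begin{prop}\label{extame}
For every $n\ge3$ there is a closed symplectic $2n$-manifold $(X,\Omega)$, a non-integrable $\Omega$-tamed $J$, and an endomorphism $f$ of dominant topological degree with $f^*[\Omega]=4[\Omega]$.
\end{prop}
\begin{proof}
First let $n=3$. We use coordinates $z_j=x_j+iy_j$ on $\C^2$ and an affine coordinate $w$ on $\C P^1$. Let $m=(m_1,m_2)\in\Z[i]^2$ act on $\C^2\times\C P^1$ by
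$$m\cdot(z,w)=\big(z+m,\ e^{-2\pi i(\operatorname{Re}m_1)x_2}\,w\big).$$
The quotient $X$ is a $\C P^1$-bundle over $T^4$. Put
$$\varphi=dw+2\pi i\,x_1w\,dx_2 .$$
The action multiplies $\varphi$ and $w$ by the same function. Moreover
$$-w^{-2}\varphi=d(w^{-1})-2\pi i\,x_1w^{-1}dx_2$$
is regular at $w=\infty$. So $dz_1,dz_2,\varphi$ define a smooth almost complex structure $J$ on $X$. We have
$$d\varphi=2\pi i\,w\,dx_1\wedge dx_2+2\pi i\,x_1\,\varphi\wedge dx_2 .$$
Its $(0,2)$-part is $\frac{\pi i}{2}w\,d\bar z_1\wedge d\bar z_2$, hence $J$ is not integrable.

Let $f(z,w)=(2z,w^4)$. Then $f(m\cdot(z,w))=(2m)\cdot f(z,w)$, so $f$ descends to $X$. Since $f^*dz_j=2dz_j$ and $f^*\varphi=4w^3\varphi$, it is an endomorphism. Its degree is $4^3$.

To construct the symplectic form, put
$$h=\frac{|w|^2}{1+|w|^2},\qquad\alpha=d\arg w+2\pi x_1dx_2,\qquad\omega_0=\sum_{j=1}^2 dx_j\wedge dy_j,\qquad\omega_v=\frac{i\,\varphi\wedge\bar\varphi}{(1+|w|^2)^2}.$$
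All four descend to $X$. They are smooth, except that $\alpha$ is only defined for $w\ne0,\infty$. From $\varphi/w=d\log|w|+i\alpha$ we get $\omega_v=dh\wedge\alpha$. Therefore
$$\sigma=d(h\alpha)=\omega_v+2\pi h\,dx_1\wedge dx_2$$
extends to a smooth closed form on $X$. The $(1,1)$-form $\omega_0+\omega_v$ is positive, and
$$|dx_1\wedge dx_2(u,Ju)|\le\omega_0(u,Ju).$$
Hence the closed form $\Omega=\sigma+(2\pi+1)\omega_0$ tames $J$. In particular it is symplectic.

We have $f^*\omega_0=4\omega_0$ and $f^*\alpha=4\alpha$, so
$$f^*\Omega-4\Omega=4\,d\big((h\circ f-h)\alpha\big).$$
The function $h\circ f-h$ is a smooth multiple of $|w|^2$ near $w=0$, and of $|w|^{-2}$ near $w=\infty$. Thus $(h\circ f-h)\alpha$ is a smooth $1$-form on $X$, and $f^*[\Omega]=4[\Omega]$.

For $n>3$, take the product with $n-3$ copies of $\C P^1$. Each copy carries the Fubini--Study form and the map $w\mapsto w^4$. The degree becomes $d=4^n$.

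It remains to compute $a_k$. Let $\omega$ be the sum of $\omega_0$, $\omega_v$ and the Fubini--Study forms. Pulling back by $f^k$ multiplies $\omega_0$ by $4^k$. It multiplies each of the other summands by a function of the corresponding $|w|$, whose mean value on that sphere is $4^k$. Integration along the fibers gives $a_k=4^{k(n-1)}\int_X\omega^n$. So $a_k/d^k\to0$.
\end{proof}

\subsection{Two examples in dimension four}\label{exfour}
Let $\Sigma$ be a closed Riemann surface with area form $\omega_\Sigma$. Let $\tau$ be a non-constant smooth map from $\Sigma$ to the upper half plane. It is not holomorphic, by the maximum principle. On $\Sigma\times\R^2/\Z^2$, define $J$ by the $(1,0)$-forms of $\Sigma$ together with $\varphi=dx+\tau\,dy$. This $J$ is compatible with $\omega_\Sigma+dx\wedge dy$. It is not integrable, since the $(0,2)$-part of $d\varphi$ is $-\bar\partial\tau\wedge\bar\varphi/(\tau-\bar\tau)$.

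Multiplication by $2$ on the torus factor is an endomorphism of degree $4$, and $a_k$ is a constant multiple of $4^k+1$. So in Theorem \ref{main} it is not enough that $a_k/d^k$ be bounded. The example also shows that the eigenvalue assumption in Theorem \ref{four} is needed.

For the second example we use McMullen's automorphism $f$ of a K3 surface with a Siegel disk \cite{Mc}. On a holomorphically embedded bidisk, $f$ is a rotation $(z_1,z_2)\mapsto(\lambda_1z_1,\lambda_2z_2)$. The characteristic polynomial of $f^*$ on $H^2$ is irreducible of degree $22$, so $1$ is not an eigenvalue.

Let $\rho\not\equiv0$ be a small smooth real function of $(|z_1|,|z_2|)$, compactly supported in the part of the bidisk where $z_1z_2\ne0$. Put $\theta_j=dz_j/z_j$, and replace the complex structure there by the one with $(1,0)$-forms $\theta_1$ and $\varphi=\theta_2+\rho\,\bar\theta_2$. The new structure is preserved by $f$ and is tamed by a K\"ahler form of the K3 surface. It is not integrable, because $d\varphi\wedge\theta_1\wedge\varphi\ne0$ wherever $\partial\rho/\partial|z_1|\ne0$. Hence Theorem \ref{four} fails in degree one.

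\section{Further discussion and open problems}
\subsection{Tamed structures on projective spaces}
The example of Proposition \ref{extame} uses a line bundle on a complex torus whose first Chern class is not of type $(1,1)$. We do not know whether non-integrable tamed examples exist on manifolds with less cohomology.

\begin{que}
Let $J$ be a tamed almost complex structure on $\C P^n$, $n\ge3$, having an endomorphism of degree at least two. Is $J$ integrable?
\end{que}

The answer is yes for almost K\"ahler $J$ by Corollary \ref{coh}. For $n=2$ it is yes by Theorem \ref{four}.

\subsection{The remaining four-dimensional case}
Suppose that a non-integrable closed almost complex $4$-manifold has an endomorphism of degree at least two. By Proposition \ref{closed}, the kernel of $\eta$ is a foliation of $U$ by pseudoholomorphic curves, and $\eta$ is an invariant transverse area form. In the first example of Section \ref{exfour} the leaves are tori. We have not shown that the leaves are compact in general.

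\begin{que}
Does every such manifold admit an invariant pseudoholomorphic fibration by tori?
\end{que}

\end{document}
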